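\documentclass[pra,twocolumn,amsmath,amssymb]{revtex4-1}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Shortest rf pulse cycle for suppressing the dipolar interaction\\ in spin-1 Bose-Einstein condensates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
At zero bias field the dipolar interaction has five independent tensor components, and an rf sequence that isolates the spin-exchange dynamics of a condensate has to remove all of them. We prove that nine instantaneous pulses per cycle are necessary and sufficient to do so in lowest order. The lower bound allows arbitrary axes, angles, and delays. It is attained by nine copies of one pulse whose phase advances in steps of $80^\circ$, and retuning this pulse preserves the cancellation at any pulse width. By comparison, the ten-pulse generalized WAHUHA sequence misses one component, and tetrahedral averaging takes 12 pulses, or 24 in its finite-width Eulerian form. We also determine all magnetic-field responses compatible with dipolar decoupling, and show that the ideal nine-pulse cycle has the largest possible scaling factor. None of these results uses the single mode approximation.
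\end{abstract}

\maketitle

{\it Introduction---}
The spins of an optically trapped Bose-Einstein condensate (BEC) are coupled both by contact exchange and by magnetic dipolar forces~\cite{RMP}. The two couplings shape the same spin textures~\cite{Texture}, and both affect condensate magnetometers~\cite{Magnetometer}, so one would like to switch off each of them separately. Ning {\it et al.}~\cite{Ning} proposed to average out the exchange term with optical Feshbach pulses, and the dipolar term with a ten-pulse generalization (g-WAHUHA) of the WAHUHA sequence~\cite{WAHUHA}. Their derivation assumes the single mode approximation (SMA), with a dipolar tensor that is diagonal in the pulse axes.

Without these assumptions one has to cancel an arbitrary rank-2 spin tensor, as in zero-field nuclear magnetic resonance (NMR). There, Lee, Suter, and Pines used $90^\circ$ pulses, both instantaneous and windowless~\cite{LSP}, and Llor, Olejniczak, and Pines used polyhedral symmetry~\cite{Llor}. Among rotation groups, the smallest that cancels every such tensor is the tetrahedral group, of order 12~\cite{Factor}. Its Eulerian form, which tolerates finite pulse widths, has 24 pulses~\cite{Platonic}. Zero-field sequences based on general qutrit pulses have also been proposed~\cite{Verdu}. To our knowledge, the least possible number of pulses has not been determined.

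In this paper, we show that this number is nine. We construct a nine-pulse cycle, extend it to pulses of arbitrary width, and prove that no cycle of eight or fewer instantaneous pulses works. We then characterize the field responses available to a decoupled magnetometer, find the highest order of cancellation that rotations can reach, and bound the error in the full Gross-Pitaevskii dynamics.

{\it The model---}
With $\hbar=1$, the Hamiltonian of the atoms is $H=H_0+H_d+H_B$, where
\begin{eqnarray}
H_0&=&\sum_i L_i+\sum_{i<j}\delta(\mathbf r_{ij})(c_0+c_2\mathbf F_i\cdot\mathbf F_j),\nonumber\\
H_d&=&c_d\sum_{i<j}\mathbf F_i\cdot Q(\mathbf r_{ij})\mathbf F_j,\nonumber\\
H_B&=&-\gamma\mathbf B\cdot\sum_i\mathbf F_i .
\end{eqnarray}
Here $L=-\nabla^2/2M+V_{ext}$, $Q(\mathbf r)=(1-3\mathbf e\mathbf e^T)/r^3$ with $\mathbf e=\mathbf r/r$, and $\mathbf B$ is a weak uniform static field.

The pulses alone generate a global spin rotation $U(t)$, with $U^\dagger\mathbf F_iU=G(t)\mathbf F_i$. We call $G(t)\in SO(3)$ the frame. A cycle of period $T$ has $G(0)=G(T)=1$. In the toggling frame $H_0$ is unchanged, while $Q\to G^TQG$ and $\mathbf B\to G^T\mathbf B$.

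The lowest-order average Hamiltonian $\bar H^{(0)}$ is the average over one period~\cite{AH}, which we denote by $\av{\cdot}$. The matrices $Q(\mathbf r)$ span the five-dimensional space of symmetric traceless matrices. Hence the dipolar interaction drops out for all atomic positions if and only if
\begin{equation}
\label{dec}
\av{G^TQG}=0\quad\text{for all symmetric traceless }Q.
\end{equation}
Equivalently, $\av{D^{(2)}(G)}=0$, where $D^{(\ell)}$ is the spin-$\ell$ rotation matrix. When Eq.~(\ref{dec}) holds,
\begin{equation}
\label{avH}
\bar H^{(0)}=H_0-\gamma(K^T\mathbf B)\cdot\sum_i\mathbf F_i,\qquad K=\av G .
\end{equation}
A quadratic Zeeman term, if present, is reduced to a constant by the same condition.

The g-WAHUHA sequence does not satisfy Eq.~(\ref{dec}). It applies $\pi/2$ pulses about $-x,y,x,-y,x$ and then undoes them in reverse order. It thus spends equal times in six frames, whose transposes send the unit vectors $(\mathbf x,\mathbf y,\mathbf z)$ to
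\begin{eqnarray*}
&(\mathbf x,\mathbf y,\mathbf z),\quad(\mathbf x,\mathbf z,-\mathbf y),\quad(-\mathbf y,\mathbf z,-\mathbf x),&\\
&(-\mathbf y,\mathbf x,\mathbf z),\quad(-\mathbf z,\mathbf x,-\mathbf y),\quad(-\mathbf z,\mathbf y,\mathbf x).&
\end{eqnarray*}
Diagonal $Q$ average to zero, as found in Ref.~\cite{Ning}. However, $Q=\mathbf x\mathbf y^T+\mathbf y\mathbf x^T$ averages to $-(\mathbf y\mathbf z^T+\mathbf z\mathbf y^T)/3$, a residual that does not shrink with the pulse delay.

{\it Suppression of the dipolar interaction with nine pulses---}
Our cycle combines magic-angle rotation~\cite{LG} with a selection rule of the kind used for phase-stepped NMR sequences~\cite{Levitt}. Like the nested schemes of Ref.~\cite{Factor}, it involves two symmetries, but its frames do not form a group.

Let $R_{\mathbf u}(\alpha)$ be the rotation by $\alpha$ about $\mathbf u$. Set $\theta=40^\circ$ and $\mathbf n=(\sin\beta,0,\cos\beta)$, with $\beta\in[0,\pi/2]$ to be chosen, and define
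\begin{equation}
Z=R_{\mathbf z}(2\theta),\qquad C=R_{\mathbf n}(-120^\circ).
\end{equation}
The basic pulse is $ZC=R_{\mathbf u}(\alpha)$. Multiplying the two quaternions gives
\begin{eqnarray}
\label{pulse}
2\cos\frac\alpha2&=&\cos\theta+\sqrt3\sin\theta\cos\beta,\nonumber\\
2\mathbf u\sin\frac\alpha2&=&-\sqrt3\sin\beta\,(\mathbf x\cos\theta+\mathbf y\sin\theta)\nonumber\\
&&+(\sin\theta-\sqrt3\cos\theta\cos\beta)\,\mathbf z .
\end{eqnarray}
In particular $0<\alpha<\pi$, and $\alpha$ and $\mathbf u$ depend continuously on $\beta$.

Divide the period into nine slots of length $\tau$. In slot $j=0,\dots,8$, apply a rotation by $\alpha$ about $Z^j\mathbf u$, with the same nonnegative envelope in every slot. In slot $0$ the frame is $g(t)=R_{\mathbf u}(\alpha f(t))$, where $f$ rises from $0$ to $1$. The rotation accumulated within slot $j$ is $Z^jg(t)Z^{-j}$. Since $g(\tau)=ZC$, induction on $j$ gives
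\begin{equation}
\label{frames}
G(j\tau+t)=Z^jg(t)C^j,\qquad 0\le t\le\tau .
\end{equation}
The cycle closes because $Z^9=C^9=1$.

For $\ell=1,2$, take the matrix element of $D^{(\ell)}(G)$ between a bra with projection $m$ on $\mathbf z$ and a ket with projection $m'$ on $\mathbf n$. By Eq.~(\ref{frames}), it depends on $j$ only through the factor
\begin{equation}
\exp[-2\pi i\,j(2m-3m')/9].
\end{equation}
The sum over $j$ vanishes unless $2m\equiv3m'\pmod 9$. This congruence makes $m$ a multiple of three, so $m=0$. It then makes $m'$ a multiple of three, so $m'=0$. The one surviving matrix element has the average
\begin{equation}
\label{kappa}
\kappa_\ell(\beta)=\frac1\tau\int_0^\tau P_\ell\big(\mathbf z\cdot g(t)\mathbf n\big)\,dt,
\end{equation}
where $P_\ell$ is the Legendre polynomial. The 25 conditions in Eq.~(\ref{dec}) therefore reduce to $\kappa_2=0$, and $K=\kappa_1\mathbf z\mathbf n^T$.

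For an instantaneous pulse, $g(t)\mathbf n$ is either $\mathbf n$ or $Z\mathbf n$, so $\kappa_\ell=P_\ell(\cos\beta)$. Equation~(\ref{dec}) then holds at $\cos\beta=1/\sqrt3$. Explicitly, the cycle consists of nine equally spaced pulses with angle and axes
\begin{eqnarray}
\label{nine}
\alpha&=&2\arccos\big(\cos5^\circ/\sqrt2\big)\approx90.4^\circ,\nonumber\\
\mathbf u_j&=&-\frac{(\cos\varphi_j,\ \sin\varphi_j,\ \sin5^\circ)}{\sqrt{1+\sin^25^\circ}},
\end{eqnarray}
where $\varphi_j=40^\circ+80^\circ j$.

Finite pulse widths cost no additional pulses: {\it for every profile $f$, including a windowless one, some $\beta\in(0,\pi/2)$ gives $\kappa_2=0$.} At $\beta=0$ all rotations are about $\mathbf n=\mathbf z$, so $\kappa_2=1$. At $\beta=\pi/2$, the vector $g(t)\mathbf n$ moves on a circular arc of opening angle $\alpha<\pi$ from $\mathbf x$ to $Z\mathbf x$. The chord of this arc lies in the $xy$ plane and has length $2\sin\theta$. The arc stays within the distance $\sin\theta\tan(\alpha/4)$ of its chord. Since $2\cos(\alpha/2)=\cos\theta$ here,
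\begin{equation}
(\mathbf z\cdot g\mathbf n)^2\le\sin^2\theta\,\frac{2-\cos\theta}{2+\cos\theta}<0.19<\frac13 .
\end{equation}
Thus $\kappa_2(\pi/2)<0$, and continuity supplies the zero. The phase step remains $80^\circ$. Only the flip angle and the tilt of the axis have to be retuned, according to Eq.~(\ref{pulse}).

{\it Minimal number of pulses---}
We now prove that {\it every sequence satisfying Eq.~(\ref{dec}) spends time in at least nine distinct frames}. A cycle of $P$ instantaneous pulses has at most $P$ frames, so it follows that $P\ge9$, whatever the axes, angles, and delays.

Represent $G$ by a unit quaternion $q\in\mathbb R^4$, whose sign is immaterial. The matrix elements of $D^{(2)}$ span the homogeneous harmonic polynomials of degree four in $q$~\cite{Vilenkin}. Equation~(\ref{dec}) is therefore equivalent to the vanishing of the traceless part of $\av{q_aq_bq_cq_d}$. With $\sigma=\av{qq^T}$, this reads
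\begin{eqnarray}
\label{moments}
\av{q_aq_bq_cq_d}&=&\tfrac18\big(\delta_{ab}\sigma_{cd}+\delta_{ac}\sigma_{bd}+\delta_{ad}\sigma_{bc}\nonumber\\
&&\quad+\delta_{cd}\sigma_{ab}+\delta_{bd}\sigma_{ac}+\delta_{bc}\sigma_{ad}\big)\nonumber\\
&&-\tfrac1{48}\big(\delta_{ab}\delta_{cd}+\delta_{ac}\delta_{bd}+\delta_{ad}\delta_{bc}\big).\qquad
\end{eqnarray}
The coefficients can be checked by contracting $a$ with $b$, which gives $\sigma_{cd}$ on both sides. Put $A=12\sigma-1$. Contracting Eq.~(\ref{moments}) with $X_{ab}X_{cd}$, for any real symmetric $4\times4$ matrix $X$, gives
\begin{equation}
\label{key}
48\av{(q^TXq)^2}=2\tr(AX^2)+\tr X\,\tr(AX).
\end{equation}

The matrix $A$ is positive definite. Indeed, for a unit vector $v$, the choice $X=vv^T$ yields
\begin{equation}
v^TAv=16\av{(q\cdot v)^4}\ge0 .
\end{equation}
Equality would force $q\cdot v=0$ in every frame. The definition of $A$ would then give $v^TAv=-1$, a contradiction.

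Suppose that there are at most eight frames. The symmetric traceless $4\times4$ matrices form a nine-dimensional space, so some nonzero $X$ in this space has $q^TXq=0$ in every frame. For this $X$, the left side of Eq.~(\ref{key}) is zero, whereas the right side is $2\tr(XAX)>0$. This proves the bound.

For equal delays, the quaternions of a decoupling sequence form a spherical design of harmonic index four on $S^3$. Bannai, Okuda, and Tagami showed that such a design has at least six points, and left the minimum open~\cite{BOT}. Our results fix it at nine. The dimension count is the classical one for spherical designs~\cite{DGS}. It applies here, although the second moments are not prescribed, because $A$ is automatically positive.

More general single-atom pulses cannot shorten the cycle if the exchange interaction is to be left unchanged. The contact term acts on symmetric two-atom spin states, where $\mathbf F_1\cdot\mathbf F_2=1-3|s\rangle\langle s|$ and $|s\rangle$ is the singlet. An average of rank-one projectors equals $|s\rangle\langle s|$ only if each of them does. Hence every global frame $u\in U(3)$ must fix $|s\rangle$ up to a phase. In the Cartesian basis $|s\rangle\propto\sum_a|aa\rangle$, so $uu^T$ is a multiple of the identity. Being unitary, $u$ is then a phase times a real rotation, and the bound of nine applies again.

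{\it Simultaneous suppression and the magnetometer response---}
The exchange term is the same in every frame. If $c_2$ is modulated with period $T$, it is simply replaced by $\av{c_2}$ in Eq.~(\ref{avH}). The sign-reversing Feshbach pulses of Ref.~\cite{Ning} give $\av{c_2}=0$. Together with the cycle in Eq.~(\ref{nine}), they leave only one spin-dependent term in $\bar H^{(0)}$,
\begin{equation}
\label{signal}
-\frac{\gamma B_z}{\sqrt3}\,\mathbf n\cdot\sum_i\mathbf F_i .
\end{equation}
Both spin interactions and both transverse field components are gone, while $B_z$ can still be measured. Tetrahedral averaging has $K=0$ and removes this signal too.

No decoupling sequence has a larger scaling factor than Eq.~(\ref{signal}). For unit vectors $\mathbf a$ and $\mathbf b$, Eq.~(\ref{dec}) gives
\begin{equation}
(\mathbf a\cdot K\mathbf b)^2\le\av{(\mathbf a\cdot G\mathbf b)^2}=1/3,
\end{equation}
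a limit familiar from high-field NMR.

For a vector magnetometer the whole matrix $K$ matters. Write $K=R\,{\rm diag}(k_1,k_2,k_3)R'$ with $R,R'\in SO(3)$, and define
\begin{eqnarray}
a_0&=&2+3(k_1+k_2+k_3),\nonumber\\
a_1&=&2+3(k_1-k_2-k_3),\nonumber\\
a_2&=&2+3(k_2-k_3-k_1),\nonumber\\
a_3&=&2+3(k_3-k_1-k_2).
\end{eqnarray}
{\it A sequence satisfying Eq.~(\ref{dec}) with $\av G=K$ exists if and only if}
\begin{equation}
\label{region}
a_\mu>0\ \text{ for all }\mu,\qquad\sum_{\mu=0}^3\frac1{a_\mu}\le8 .
\end{equation}

Multiplying all frames by fixed rotations on either side preserves Eq.~(\ref{dec}), so we may take $K$ diagonal. The entries of $qq^T$ are affine functions of $G$, for example $4q_0^2=1+\tr G$. It follows that $K={\rm diag}(k_1,k_2,k_3)$ is equivalent to $A={\rm diag}(a_0,\dots,a_3)$. Note that $\sum_\mu a_\mu=8$.

For necessity, we already know that $a_\mu>0$. By Eq.~(\ref{moments}), the positive semidefinite matrix $\av{q_\mu^2q_\nu^2}$ equals
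\begin{equation}
\label{Gamma}
\Gamma_{\mu\nu}=(4a_\mu\delta_{\mu\nu}+a_\mu+a_\nu)/96 .
\end{equation}
With $\xi_\mu=a_\mu^{1/2}$ and $\eta_\mu=a_\mu^{-1/2}$, we have
\begin{equation}
96A^{-1/2}\Gamma A^{-1/2}=4+\xi\eta^T+\eta\xi^T .
\end{equation}
The least eigenvalue of this matrix is
\begin{equation}
4+\xi\cdot\eta-|\xi||\eta|=8-\Big(8\sum_\mu a_\mu^{-1}\Big)^{1/2}.
\end{equation}
Thus, for positive $a_\mu$, the matrix $\Gamma$ is positive semidefinite exactly when Eq.~(\ref{region}) holds.

For sufficiency, assume Eq.~(\ref{region}) and define $\Gamma$ by Eq.~(\ref{Gamma}). Every positive semidefinite $4\times4$ matrix with nonnegative entries is a finite sum of matrices $pp^T$ with $p$ entrywise nonnegative~\cite{MM}. We can therefore write $\Gamma=\sum_jw_jp^{(j)}p^{(j)T}$ with $w_j>0$ and $\sum_\mu p^{(j)}_\mu=1$. Summing all entries gives $\sum_jw_j=1$.

Now spend the fraction $w_j$ of the period in the frames $q_\mu=\pm(p^{(j)}_\mu)^{1/2}$, divided equally among all sign choices. Every moment that is odd in some component of $q$ vanishes, and
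\begin{equation}
\av{q_\mu^2q_\nu^2}=\Gamma_{\mu\nu},\qquad\av{q_\mu^2}=\sum_\nu\Gamma_{\mu\nu}=\frac{a_\mu+1}{12}.
\end{equation}
These values satisfy Eq.~(\ref{moments}) and give the required $K$.

For $k_1=k_2=k_3=k$, Eq.~(\ref{region}) reduces to $(1-\sqrt5)/6\le k\le(1+\sqrt5)/6$. This special case belongs to the isotropic scaling theory of Ref.~\cite{Llor}.

{\it Beyond the lowest order---}
The Magnus term $\bar H^{(k)}$ is proportional to $T^k$, and all odd terms vanish for a time-symmetric toggling Hamiltonian~\cite{WR}. Visiting the nine frames $Z^jC^j$ in order and then in reverse takes 16 instantaneous pulses. With $c_2$ constant or modulated symmetrically, the leading correction to Eq.~(\ref{avH}) is then of order $T^2$. No time-symmetric decoupling cycle has fewer pulses, since each of its halves must visit nine frames.

The correction of order $T^2$ cannot in general be removed. This is an analog of the order barrier for product formulas with positive time steps~\cite{Suzuki}. Take $\mathbf B=0$ and constant $c_2$, and discretize space so that the operators are finite matrices. {\it If $[H_0,H_d]\ne0$, no sequence of rotations satisfying Eq.~(\ref{dec}) makes $\bar H^{(2)}$ vanish identically in $c_d$.}

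To see this, let $V(t)=U^\dagger H_dU$ and $W(t)=\int_0^tV(t')\,dt'$, so that $W(T)=0$. With $V_i=V(t_i)$ and $h_i=H_0+V_i$,
\begin{eqnarray}
\bar H^{(2)}&=&-\frac1{6T}\int_{t_1<t_2<t_3}d^3t\,\big([h_3,[h_2,h_1]]\nonumber\\
&&\qquad\qquad+[h_1,[h_2,h_3]]\big).
\end{eqnarray}
Let $E$ be the part quadratic in $c_d$. On Hermitian matrices define the symmetric form $(Y,Y')=-\tr([H_0,Y][H_0,Y'])$. Then $(Y,Y)$ is the squared Hilbert-Schmidt norm of $[H_0,Y]$.

Multiply the integrand by $H_0$, take the trace, and keep the quadratic part. The identity $\tr(H_0[Y,Y'])=\tr([H_0,Y]Y')$ turns it into
\begin{equation}
(V_3,V_2)+(V_2,V_1)-2(V_3,V_1).
\end{equation}
Integrating over the free time variable in each term gives
\begin{eqnarray}
\tr(H_0E)&=&\int_{t'<t}\!dt\,dt'\,\frac{3(t-t')-T}{6T}\big(V(t),V(t')\big)\nonumber\\
&=&-\frac1{2T}\int_0^T\big(W(s),W(s)\big)\,ds .
\end{eqnarray}
The last step uses $W(T)=0$ and $t-t'=\int_{t'}^tds$. The result vanishes only if $H_0$ commutes with every $W(s)$, and hence with $V(t)$ for almost every $t$. Since $H_0$ commutes with $U(t)$, this would imply $[H_0,H_d]=0$. The 16-pulse cycle thus reaches the highest order that is generally available.

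{\it Condensate dynamics beyond the single mode approximation---}
We finally bound the error for a condensate with arbitrary spatial spin structure, using the standard near-identity transformation of averaging theory~\cite{SVM}. Let the trap be harmonic and $c_2(t)$ bounded. The toggling-frame spinor $\chi$ equals the laboratory spinor at multiples of $T$, and obeys
\begin{eqnarray}
i\dot\chi&=&L\chi+\mathcal N(t,\chi),\nonumber\\
\mathcal N&=&\big[c_0|\chi|^2+\mathbf F\cdot(c_2\mathbf S-\gamma G^T\mathbf B)\nonumber\\
&&\quad+c_d\mathbf F\cdot\big((G^TQG)*\mathbf S\big)\big]\chi .
\end{eqnarray}
Here $\mathbf S=\chi^\dagger\mathbf F\chi$, and $*$ is the principal-value convolution in space. Let $\bar\chi$ solve the equation with the same initial state and the averaged nonlinearity $\av{\mathcal N}$. By Eq.~(\ref{dec}), this equation has no dipolar term.

Write $\|\chi\|_p=\|L^{p/2}\chi\|$. {\it If $\|\bar\chi\|_4$ is bounded on $[0,t_0]$, then, as a fixed decoupling cycle is rescaled to $T\to0$,}
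\begin{equation}
\label{GP}
\sup_{0\le t\le t_0}\|\chi(t)-\bar\chi(t)\|_2=O(T).
\end{equation}

The norm $\|\chi\|_p$ is equivalent to the Sobolev norm of order $p$ plus $\|r^p\chi\|$. For $p=2,4$, the Sobolev space is an algebra of bounded functions. Convolution with $Q$ is bounded on it, because its Fourier multiplier $(4\pi/3)(3\hat{\mathbf k}\hat{\mathbf k}^T-1)$ is bounded. In both norms, $\mathcal N$ is therefore the sum of a bounded linear map and a bounded cubic map, uniformly in $t$ and $T$.

The primitive $\mathcal W(t,\cdot)=\int_0^t(\mathcal N-\av{\mathcal N})\,dt'$ vanishes after each period, so it obeys the same bounds with an extra factor $O(T)$. Set $w=\mathcal W(t,\bar\chi)$ and $\Delta=\chi-\bar\chi+iw$. Then $\Delta(0)=0$ and
\begin{equation}
i\dot\Delta=L\Delta+[\mathcal N(t,\chi)-\mathcal N(t,\bar\chi)]-iLw-\mathcal W'\dot{\bar\chi},
\end{equation}
where $\mathcal W'$ is the derivative with respect to the spinor at $\bar\chi$. The last two terms are $O(T)$ in $\|\cdot\|_2$, because $\|\bar\chi\|_4$ and $\|\dot{\bar\chi}\|_2$ are bounded. As long as $\|\Delta\|_2\le1$, the bracket is $O(\|\Delta\|_2+T)$. Since $e^{-iLt}$ preserves $\|\cdot\|_2$, Gronwall's inequality gives $\|\Delta\|_2=O(T)$. For small $T$ the solution therefore continues up to $t_0$, and Eq.~(\ref{GP}) follows.

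{\it Conclusion---}
Nine is the exact number of instantaneous global pulses per cycle needed to remove the full dipolar interaction from $\bar H^{(0)}$ while preserving spin exchange. An explicit cycle attains this number together with the largest possible Zeeman scaling factor, and its dipolar cancellation extends to pulses of any width. Unlike the 24-pulse tetrahedral sequence, it retains one field component and is not designed to compensate flip-angle errors. At the next order, we have shown that 16 pulses are minimal only among time-symmetric cycles. Condition~(\ref{dec}) concerns rotations alone, so the cycle and its optimality among rotation sequences also apply to condensates of higher spin and to zero-field NMR.

\end{document}
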